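\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rhom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\ltensor}{\otimes^{\mathbf{L}}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\vdim}{\operatorname{vdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\grot}{\mathbb{G}}
\newcommand{\add}{\mathbb{A}}
\newcommand{\der}{\mathsf{D}^{\mathrm{f}}_\Box}
\newcommand{\proj}{\mathsf{P}^{\mathrm{f}}}
\newcommand{\inj}{\mathsf{I}^{\mathrm{f}}}
\newcommand{\XXX}{\mathfrak{X}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\leq}{\leqslant}
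\renewcommand{\geq}{\geqslant}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}

\title{Additive functions and Frobenius functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a complete local ring of prime characteristic with perfect
residue field. The theorem of Frankild and Halvorsen that diagonalizes
Herzog's Frobenius functor on Grothendieck spaces is given a short,
direct proof. The same lemma also yields their formula for star duality.
\end{abstract}

\maketitle

\section{Introduction}
Let $R$ be a commutative noetherian local ring. Consider complexes $X$,
$Y$ and $Z$ with bounded, finitely generated homology, where $X$ has
finite projective dimension and $Y$ has finite injective dimension. If
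the support of $Z$ meets those of $X$ and $Y$ only in the closed point,
Euler characteristics give two integers
\[
\chi(X,Z)=\chi(X\ltensor_R Z)\quad\text{and}\quad
\xi(Z,Y)=\chi(\rhom_R(Z,Y)).
\]
These are the \emph{intersection multiplicity} of Serre~\cite{serre} and
the \emph{Euler form} of Mori and Smith~\cite{morismith}. They can be
non-zero even when the dimensions of the two supports add up to less than
$\dim R$; see~\cite{dhm}.

Suppose that $R$ is complete, has prime characteristic $p$, and has a
perfect residue field. As $X$ and $Y$ range over the complexes supported
in a specialization-closed set $\XXX$, the functions $\chi(X,-)$ and
$\xi(-,Y)$ span the \emph{Grothendieck spaces} $\grot\proj(\XXX)$ and
$\grot\inj(\XXX)$. The Frobenius functor of Peskine and
Szpiro~\cite{peskineszpiro} acts on the first, and its analog studied by
Herzog~\cite{herzog} acts on the second. Division by $p^{\codim\XXX}$
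gives operators $\Phi_\XXX$ and $\Psi_\XXX$, and
Halvorsen~\cite{halvorsen} diagonalized $\Phi_\XXX$. The main theorem of
Frankild and Halvorsen~\cite[Theorem~6.2]{FH} diagonalizes $\Psi_\XXX$:
an element $\beta$ of vanishing dimension at most $v$ splits as
\[
\beta=\beta^{(0)}+\cdots+\beta^{(v)}\quad\text{with}\quad
\Psi_\XXX(\beta^{(i)})=p^{-i}\beta^{(i)},
\]
and there are explicit formulas for the components. They also
show~\cite[Theorem~7.5]{FH} that, in both spaces, star duality multiplies
the $i$th component by $(-1)^{i+\codim\XXX}$.

Their proof of the main theorem has two layers. First, a dualizing
complex is used to pass from $\grot\inj(\XXX)$ to $\grot\proj(\XXX)$.
This requires showing that the duality descends to Grothendieck spaces,
exchanges the two Frobenius functors and preserves vanishing dimension.
Then Halvorsen's theorem is applied. That theorem is proved by an
induction in which an element is mapped to the Grothendieck spaces of
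larger sets $\XXX'\supseteq\XXX$. The formula for star duality needs a
reduction to domains and a second induction over such sets.

The proof given here (see Theorem~\ref{main}) uses no dualizing complex,
does not quote Halvorsen's theorem, and never changes $\XXX$. By
adjunction, Herzog's functor acts on the function $\xi(-,Y)$ as
composition with restriction of scalars along Frobenius. A prime
filtration then shows that
\[
\vdim\beta\leq i\quad\Longrightarrow\quad
\vdim\,(p^i\Psi_\XXX-\id)(\beta)\leq i-1 ,
\]
and the rest is Lagrange interpolation. Halvorsen's theorem comes out at
the same time. The same filtration argument, with $-1$ in place of $p$,
gives the formula for star duality (see Theorem~\ref{duality}). Both
theorems are obtained at full strength, and no result of \cite{FH} or
\cite{halvorsen} enters the proofs.

The ingredients are classical, and only their arrangement is claimed as
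new. The rank formula in Lemma~\ref{rank} is due to Kunz~\cite{kunz}; see
also \cite[Section~7.3]{roberts}. Combining it with d\'evissage goes back
to Dutta~\cite{dutta} and to Seibert~\cite{seibert}, who showed that
additive functions grow polynomially in $p^e$ under iterated Frobenius.
Kurano~\cite{kurano} diagonalized restriction of scalars along Frobenius
on the rational Grothendieck group of modules. Piepmeyer and
Walker~\cite[Lemma~4]{piepmeyerwalker} prove this with the localization
sequence and extract the components by interpolation. Kurano and
Ohta~\cite[Section~4]{kuranoohta} describe the actions of both Frobenius
and duality on that group through the singular Riemann--Roch theorem.
Closest to our Lemma~\ref{key} is the proof of
\cite[Proposition~11]{halvorsen}, which contains the case $i=0$ for
$\Phi_\XXX$. The point of this paper is that such a computation works for
every $i$, for every additive function, and for duality as well. This
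makes the transfer and both inductions over supports unnecessary.

\section*{Notation}
From now on $(R,\mmm,k)$ is a complete noetherian local ring of prime
characteristic $p$, and $k$ is perfect. We fix a non-empty
specialization-closed set $\XXX\subseteq\spec R$ and put
\[
t=\codim\XXX=\dim R-\dim\XXX .
\]
(For empty $\XXX$ the Grothendieck spaces are zero.) A complex is
\emph{finite} if its homology is bounded and finitely generated. Its
dimension is that of its support, and is $-\infty$ if the complex is
exact. For a complex $W$ with homology of finite length,
$\chi(W)=\sum_n(-1)^n\length\HH_n(W)$.

The finite complexes supported in $\XXX$ form the full subcategory
$\der(\XXX)$ of the derived category. Those of finite projective
dimension form $\proj(\XXX)$, and are always represented by bounded
complexes of finitely generated free modules. Those of finite injective
dimension form $\inj(\XXX)$, and are always represented by bounded
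complexes of injective modules. For $X\in\proj(\XXX)$, $Y\in\inj(\XXX)$
and finite $Z$, the complexes $X\otimes_RZ$ and $\Hom_R(Z,Y)$ therefore
compute the derived functors. They are finite and supported in
$\XXX\cap\supp Z$.

\section{Frobenius functors}
Two facts about the Frobenius endomorphism are needed: a pair of
change-of-rings isomorphisms and a rank formula.

\subsection{Restriction of scalars}\label{restriction}
Let $f\colon R\to R$ be the map $r\mapsto r^p$, and let $f_*$ be
restriction of scalars along $f$. The map $f$ is finite, since $R$ is a
quotient of a power series ring over the perfect field $k$. Hence the
exact functor $f_*$ preserves and reflects finite generation. It
preserves supports because $(f_*M)_\ppp\cong f_*(M_\ppp)$, and it
preserves lengths because $f_*k\cong k$.

\subsection{Extension and co-extension of scalars}
The Frobenius functor and Herzog's functor are the left and the right
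adjoint of $f_*$:
\[
F(M)=M\otimes_Rf_*R\quad\text{and}\quad G(M)=\Hom_R(f_*R,M),
\]
where $R$ acts by ordinary multiplication on $f_*R$. With our choice of
representatives, $F(X)$ and $G(Y)$ compute the derived functors for
$X\in\proj(\XXX)$ and $Y\in\inj(\XXX)$. For finite $Z$, associativity and
adjunction give
\begin{equation}\label{adjunction}
\begin{split}
f_*\big(F(X)\otimes_RZ\big)&\cong X\otimes_Rf_*Z,\\
f_*\Hom_R\big(Z,G(Y)\big)&\cong\Hom_R(f_*Z,Y).
\end{split}
\end{equation}
The case $Z=R$ shows that $F(X)$ and $G(Y)$ are finite and supported in
$\XXX$. Moreover, $F$ preserves finitely generated free modules, and $G$
preserves injective modules, being right adjoint to an exact functor. So
$F(X)\in\proj(\XXX)$ and $G(Y)\in\inj(\XXX)$.

\begin{lemm}[Kunz]\label{rank}
For every prime ideal $\ppp$, the $R_\ppp$--module $(f_*(R/\ppp))_\ppp$
has length $p^{\dim R/\ppp}$.
\end{lemm}

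\begin{proof}
The length is $[K:K^p]$, where $K$ is the fraction field of $R/\ppp$. Put
$j=\dim R/\ppp$. By Cohen's structure
theorem~\cite[Theorem~29.4]{matsumura}, $R/\ppp$ is finite over a subring
$A=k[[x_1,\dots,x_j]]$. Let $L$ be the fraction field of $A$. The
monomials with all exponents below $p$ are a basis of $A$ over $A^p$, so
$[L:L^p]=p^j$. Now cancel the finite degree $[K^p:L^p]=[K:L]$ from
\[
[K:K^p]\,[K^p:L^p]=[K:L]\,[L:L^p].\qedhere
\]
\end{proof}

\section{Grothendieck spaces}
In this section the Grothendieck spaces are viewed as spaces of
functions, on which both Frobenius functors act by one formula.

\subsection{Additive functions}\label{additive}
Put
\[
\XXX^c=\{\,\ppp\in\spec R\mid
V(\ppp)\cap\XXX=\{\mmm\}\text{ and }\dim R/\ppp\leq t\,\}.
\]
This set is specialization-closed. Call the objects of $\der(\XXX^c)$
\emph{test complexes}; they have dimension at most $t$. A $\QQ$--valued
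function $\lambda$ on test complexes is \emph{additive} if
$\lambda(Z)=\lambda(Z')+\lambda(Z'')$ for every exact triangle
$Z'\to Z\to Z''\to\Sigma Z'$. Let $\add$ be the vector space of additive
functions, with the topology of pointwise convergence.

Truncation shows that $\lambda(Z)=\sum_n(-1)^n\lambda(\HH_n(Z))$. Each
$\HH_n(Z)$ has a \emph{prime filtration}, that is, a finite filtration
with factors $R/\qqq$ for primes $\qqq\in\supp Z$. Thus $\lambda(Z)$ is
the signed sum of the values of $\lambda$ on these factors.

\subsection{Grothendieck spaces}
The spaces $\grot\proj(\XXX)$ and $\grot\inj(\XXX)$ are the subspaces of
$\add$ spanned, respectively, by the functions
\[
[X]=\chi(X,-)\text{ for }X\in\proj(\XXX)\quad\text{and}\quad
[Y]=\xi(-,Y)\text{ for }Y\in\inj(\XXX).
\]
In \cite[4.2]{FH} they are described by generators and relations: two
complexes are identified when they define the same function, and, as in a
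Grothendieck group, direct sums become sums and a shift changes the sign.
The descriptions agree. Indeed, every element of the presented space is a
rational multiple of a single generator, so it is zero as soon as its
function is zero. The initial topology used there is that of pointwise
convergence.

\subsection{Frobenius operators}\label{operators}
The operators to be diagonalized are given on generators by
\[
\Phi_\XXX[X]=p^{-t}[F(X)]\quad\text{and}\quad
\Psi_\XXX[Y]=p^{-t}[G(Y)].
\]
Since $f_*$ preserves lengths, taking Euler characteristics in
\eqref{adjunction} gives $[F(X)]=[X]\circ f_*$ and
$[G(Y)]=[Y]\circ f_*$. Hence $\Phi_\XXX$ and $\Psi_\XXX$ are restrictions
of the continuous linear operator
\[
T\colon\add\to\add,\qquad T(\lambda)=p^{-t}\,\lambda\circ f_* .
\]
In particular, they are well defined.

\section{Vanishing}

\subsection{Vanishing dimension}
The \emph{vanishing dimension} of $\lambda\in\add$ is
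\[
\vdim\lambda=\inf\{\,i\in\ZZ\mid\lambda(Z)=0
\text{ for all test complexes $Z$ with }\dim Z<t-i\,\}.
\]
On Grothendieck spaces this is the invariant of \cite[5.1]{FH}, with each
test class replaced by a complex of least dimension that represents it up
to a scalar. One always has $\vdim\lambda\leq t$. As test complexes have
dimension at most $t$, the inequality $\vdim\lambda\leq-1$ holds only for
$\lambda=0$.

The following lemma is applied twice, with $a=p$ and with $a=-1$.

\begin{lemm}\label{key}
Let $a$ be a non-zero rational number, and let $E$ be an exact functor,
covariant or contravariant, from $\der(\XXX^c)$ to itself. Suppose that
every $\ppp\in\XXX^c$ satisfies
\[
\supp E(R/\ppp)\subseteq V(\ppp)\quad\text{and}\quad
\chi\big(E(R/\ppp)_\ppp\big)=a^{\dim R/\ppp},
\]
with lengths taken over $R_\ppp$. Then, for $\lambda\in\add$ and
$i\in\ZZ$,
\[
\vdim\lambda\leq i\quad\Longrightarrow\quad
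\vdim(\lambda\circ E-a^{t-i}\lambda)\leq i-1 .
\]
\end{lemm}

\begin{proof}
The function $\lambda\circ E-a^{t-i}\lambda$ is additive. By
\ref{additive}, it suffices to show that it vanishes on $R/\ppp$ for each
$\ppp\in\XXX^c$ with $j=\dim R/\ppp\leq t-i$.

Take a prime filtration of $\HH_n(E(R/\ppp))$. Its factors are modules
$R/\qqq$ with $\qqq\supseteq\ppp$. Those with $\qqq\neq\ppp$ have
dimension less than $t-i$, so $\lambda$ vanishes on them. Localizing at
$\ppp$ shows that the factor $R/\ppp$ occurs
$\length\HH_n(E(R/\ppp)_\ppp)$ times. Summing over $n$ with signs, we get
\[
\lambda(E(R/\ppp))=a^j\lambda(R/\ppp)=a^{t-i}\lambda(R/\ppp),
\]
where the second equality holds because either $j=t-i$ or
$\lambda(R/\ppp)=0$.
\end{proof}

\section{Diagonalization}

\subsection{Lowering the vanishing dimension}
By \ref{restriction} and Lemma~\ref{rank}, Lemma~\ref{key} applies with
$E=f_*$ and $a=p$. Since
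$\lambda\circ f_*-p^{t-i}\lambda=p^{t-i}(p^iT-\id)(\lambda)$, it says that
\begin{equation}\label{lowering}
\vdim\lambda\leq i\quad\Longrightarrow\quad
\vdim\,(p^iT-\id)(\lambda)\leq i-1 .
\end{equation}
This is all that is needed for the main theorem,
\cite[Theorem~6.2]{FH}, and for its projective counterpart,
\cite[Theorem~12]{halvorsen}.

\begin{theo}\label{main}
Let $\beta\in\grot\inj(\XXX)$, and let $v\geq0$ be an integer with
$\vdim\beta\leq v$. The following hold.
\begin{enumerate}
\item\label{polynomial}
$(p^v\Psi_\XXX-\id)\circ\cdots\circ(p\Psi_\XXX-\id)\circ
(\Psi_\XXX-\id)(\beta)=0$.
\item\label{decomposition}
There is exactly one way to write $\beta=\beta^{(0)}+\cdots+\beta^{(v)}$
in $\grot\inj(\XXX)$ with $\Psi_\XXX(\beta^{(i)})=p^{-i}\beta^{(i)}$ for
all $i$.
\item\label{matrix}
The components are given by
\[
\begin{pmatrix}\beta^{(0)}\\ \beta^{(1)}\\ \vdots\\
\beta^{(v)}\end{pmatrix}=
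\begin{pmatrix}
1&1&\cdots&1\\
1&p^{-1}&\cdots&p^{-v}\\
\vdots&\vdots&\ddots&\vdots\\
1&p^{-v}&\cdots&p^{-v^2}
\end{pmatrix}^{-1}
\begin{pmatrix}\beta\\ \Psi_\XXX(\beta)\\ \vdots\\
\Psi_\XXX^v(\beta)\end{pmatrix}.
\]
\item\label{limits}
For $0\leq i\leq v$ one has
$\beta^{(i)}=\lim_{e\to\infty}p^{ie}\,
\Psi_\XXX^e\big(\beta-\sum_{m<i}\beta^{(m)}\big)$.
\end{enumerate}
The same statements hold for $\Phi_\XXX$ and elements of
$\grot\proj(\XXX)$.
\end{theo}

\begin{proof}
By \ref{operators}, both cases concern a $T$--stable subspace of $\add$,
so we write $T$ for the operator. Apply \eqref{lowering} for
$i=v,v-1,\dots,0$ in turn. The resulting element has vanishing dimension
at most $-1$ and is therefore zero. Since the factors commute, this is
\eqref{polynomial}.

For $0\leq i\leq v$, put
\[
\beta^{(i)}=\prod_{\substack{0\leq m\leq v\\ m\neq i}}
\frac{T-p^{-m}\id}{p^{-i}-p^{-m}}\,(\beta).
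\]
These elements lie in the Grothendieck space. They add up to $\beta$
because the Lagrange polynomials add up to $1$, and
$T(\beta^{(i)})=p^{-i}\beta^{(i)}$ by \eqref{polynomial}. Eigenspaces for
distinct eigenvalues are independent, so \eqref{decomposition} follows.

We now have $T^e(\beta)=\sum_ip^{-ie}\beta^{(i)}$. For $e=0,\dots,v$ this
is a linear system whose matrix is the invertible Vandermonde matrix in
\eqref{matrix}. Finally,
\[
p^{ie}\,T^e\Big(\beta-\sum_{m<i}\beta^{(m)}\Big)
=\beta^{(i)}+\sum_{m>i}p^{(i-m)e}\beta^{(m)}
\]
converges pointwise to $\beta^{(i)}$, which proves \eqref{limits}.
\end{proof}

By uniqueness, the components do not depend on $v$ once we put
$\beta^{(i)}=0$ for $i>v$.

\begin{coro}\label{eigen}
If $\lambda\in\add$ is non-zero and $T(\lambda)=p^{-i}\lambda$, then
$\vdim\lambda=i$. Consequently, the vanishing dimension of a non-zero
element of $\grot\proj(\XXX)$ or $\grot\inj(\XXX)$ is the index of its
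last non-zero component.
\end{coro}

\begin{proof}
Put $m=\vdim\lambda$. By \eqref{lowering}, the function
$(p^{m-i}-1)\lambda$ has vanishing dimension less than $m$, so the scalar
is zero and $m=i$. The second claim follows, since adding terms of
smaller vanishing dimension does not change the vanishing dimension.
\end{proof}

\begin{rema}
Theorem~\ref{main} holds for every noetherian local ring of
characteristic $p$ on which $f$ is finite. Put $q=[k:k^p]$. Then $f_*$
multiplies lengths by $q$, so $\Phi_\XXX$ and $\Psi_\XXX$ are restrictions
of $q^{-1}T$. The length in Lemma~\ref{rank} becomes $qp^{\dim R/\ppp}$ by
\cite[Proposition~2.3]{kunz}. The factors $q$ cancel, and the proof of
Lemma~\ref{key} gives \eqref{lowering} for $q^{-1}T$.
\end{rema}

\section{Self-duality}
A dualizing complex appears only in this section, where it is part of the
definition of star duality on $\inj(\XXX)$.

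\subsection{Dagger duality}\label{dagger}
Being complete, $R$ has a normalized dualizing complex $D$. Put
$Z^\dagger=\rhom_R(Z,D)$. We use two standard facts;
see~\cite[Chapter~V]{hartshorne}.
\begin{enumerate}
\item[(a)] For finite $Z$, the complex $Z^\dagger$ is finite with the
same support, and $Z^{\dagger\dagger}\simeq Z$. The functor $(-)^\dagger$
exchanges finite projective and finite injective dimension.
\item[(b)] For every prime $\ppp$, the complex $((R/\ppp)^\dagger)_\ppp$
is the residue field of $R_\ppp$ placed in homological degree
$\dim R/\ppp$.
\end{enumerate}
Thus Lemma~\ref{key} applies with $E=(-)^\dagger$ and $a=-1$. Also, (b)
gives $k^\dagger\simeq k$, and so $\chi(W^\dagger)=\chi(W)$ whenever $W$
has homology of finite length.

\subsection{Star duality}\label{star}
As in \cite[2.9]{FH}, put $X^*=\Hom_R(X,R)$ for $X\in\proj(\XXX)$ and
$Y^\star=Y^{\dagger*\dagger}$ for $Y\in\inj(\XXX)$. For a test complex
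$Z$, adjunction gives
\[
\rhom_R(Z,X^\dagger)\simeq(X\ltensor_RZ)^\dagger
\simeq\rhom_R(X,Z^\dagger)\simeq X^*\ltensor_RZ^\dagger ,
\]
and therefore
\begin{equation}\label{pairings}
\xi(Z,X^\dagger)=\chi(X,Z)=\chi(X^*,Z^\dagger).
\end{equation}
The second equality, applied to $Z^\dagger$, says that
$[X^*]=[X]\circ(-)^\dagger$. So star duality acts on $\grot\proj(\XXX)$ by
$\alpha^*=\alpha\circ(-)^\dagger$. This action commutes with $\Phi_\XXX$,
because $F(X^*)\cong F(X)^*$: raising the entries of a matrix to the
$p$th power commutes with transposition.

The first equality in \eqref{pairings} says that $[X^\dagger]=[X]$. By
(a), the spaces $\grot\inj(\XXX)$ and $\grot\proj(\XXX)$ are then the
same subspace of $\add$. On this subspace $\Psi_\XXX=T=\Phi_\XXX$, and the
two star dualities coincide, since
$(X^\dagger)^\star\simeq(X^*)^\dagger$.

The next result is \cite[Theorem~7.5]{FH}.

\begin{theo}\label{duality}
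For $\alpha\in\grot\proj(\XXX)$, $\beta\in\grot\inj(\XXX)$ and $i\geq0$,
one has
\[
(\alpha^*)^{(i)}=(-1)^{i+t}\alpha^{(i)}\quad\text{and}\quad
(\beta^\star)^{(i)}=(-1)^{i+t}\beta^{(i)}.
\]
Hence $(-1)^t\alpha^*=\sum_i(-1)^i\alpha^{(i)}$ and
$(-1)^t\beta^\star=\sum_i(-1)^i\beta^{(i)}$.
\end{theo}

\begin{proof}
By \ref{star}, the statements for $\alpha$ and for $\beta$ are the same.
Star duality commutes with $\Phi_\XXX$, so uniqueness of the
decomposition gives $(\alpha^*)^{(i)}=(\alpha^{(i)})^*$, and the element
\[
\delta=(\alpha^{(i)})^*-(-1)^{t-i}\alpha^{(i)}
\]
satisfies $T(\delta)=p^{-i}\delta$. Corollary~\ref{eigen} gives
$\vdim\alpha^{(i)}\leq i$. Lemma~\ref{key}, with $E=(-)^\dagger$ and
$a=-1$, then gives $\vdim\delta\leq i-1$. By Corollary~\ref{eigen} again,
$\delta=0$.
\end{proof}

\begin{rema}
Lemma~\ref{key} and the identity $\alpha^*=\alpha\circ(-)^\dagger$ do not
involve the characteristic. Taking $i=0$ shows that, over any noetherian
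local ring with a dualizing complex, $\vdim\alpha\leq0$ implies
$\alpha^*=(-1)^t\alpha$. For such rings this recovers the implication from
vanishing to self-duality in \cite[Proposition~7.4]{FH}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{dutta}
S.~P. Dutta, \emph{Frobenius and multiplicities}, J. Algebra \textbf{85}
(1983), 424--448.

\bibitem{dhm}
S.~P. Dutta, M.~Hochster and J.~E. McLaughlin, \emph{Modules of finite
projective dimension with negative intersection multiplicities}, Invent.
Math. \textbf{79} (1985), 253--291.

\bibitem{FH}
A.~J. Frankild and E.~B. Halvorsen, \emph{Dualities and intersection
multiplicities}, arXiv:0705.1253.

\bibitem{halvorsen}
E.~B. Halvorsen, \emph{Diagonalizing the Frobenius}, arXiv:0705.1251.
(Theorem~12 of the current version is quoted in \cite{FH} as Theorem~19.)

\bibitem{hartshorne}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math.,
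vol.~20, Springer, 1966.

\bibitem{herzog}
J.~Herzog, \emph{Ringe der Charakteristik $p$ und Frobeniusfunktoren},
Math. Z. \textbf{140} (1974), 67--78.

\bibitem{kunz}
E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math.
\textbf{98} (1976), 999--1013.

\bibitem{kurano}
K.~Kurano, \emph{A remark on the Riemann--Roch formula on affine schemes
associated with Noetherian local rings}, Tohoku Math. J. \textbf{48}
(1996), 121--138.

\bibitem{kuranoohta}
K.~Kurano and K.~Ohta, \emph{On the limit of Frobenius in the
Grothendieck group}, arXiv:1407.4159.

\bibitem{matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press,
1986.

\bibitem{morismith}
I.~Mori and S.~P. Smith, \emph{B\'ezout's theorem for non-commutative
projective spaces}, J. Pure Appl. Algebra \textbf{157} (2001), 279--299.

\bibitem{peskineszpiro}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie
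locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem{piepmeyerwalker}
G.~Piepmeyer and M.~E. Walker, \emph{A new proof of the New Intersection
Theorem}, arXiv:0706.0201.

\bibitem{roberts}
P.~C. Roberts, \emph{Multiplicities and Chern classes in local algebra},
Cambridge University Press, 1998.

\bibitem{seibert}
G.~Seibert, \emph{Complexes with homology of finite length and Frobenius
functors}, J. Algebra \textbf{125} (1989), 278--287.

\bibitem{serre}
J.-P. Serre, \emph{Alg\`ebre locale. Multiplicit\'es}, Lecture Notes in
Math., vol.~11, Springer, 1965.

\end{thebibliography}

\end{document}
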